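\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\cost{\operatorname{cost}}
\def\sig{\operatorname{sig}}
\def\sgn{\operatorname{sgn}}
\def\lk{\operatorname{lk}}
\def\ind{\operatorname{ind}}
\def\type{\operatorname{type}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Turaev genus one links]{Signatures and colored Jones polynomials of Turaev genus one links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the signature of a link from the one-circle states of a diagram of any Turaev genus. We prove that the colored Jones polynomial of a Turaev genus one link has a head or a tail, and that the corresponding extreme coefficient is $\pm1$ in every color. We also answer two questions of Dasbach and Lowrance: there are Turaev genus one links that are not almost alternating, and there are almost alternating knots that are neither $A$-adequate nor $B$-adequate.
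\end{abstract}

\maketitle

\section{Introduction}

Many invariants of an alternating link can be read from a diagram. The Turaev genus \cite{Turaev} vanishes exactly on alternating links, so it is natural to ask how much of this survives in genus one. Dasbach and Lowrance \cite{DL18} gave answers for the signature and the Jones polynomial, and this paper extends both. All links are oriented and non-split, so all diagrams are connected.

For a diagram $D$, write $s_A(D)$ and $s_B(D)$ for the numbers of circles in the all-$A$ and all-$B$ states, $c_\pm(D)$ for the numbers of positive and negative crossings, $w(D)$ for the writhe, and $g_T(D)$ for the genus of the Turaev surface. Traczyk \cite{Traczyk} showed that $\sigma(L)=s_A(D)-c_+(D)-1$ when $D$ is reduced and alternating. In general the signature exceeds this number by an amount between $0$ and $2g_T(D)$ \cite{DL11}. For a knot with $g_T(D)=1$, the determinant modulo $4$ decides the amount \cite[Theorem 1.1]{DL18}.

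Our first theorem finds the amount for every diagram. Let $m_j$ be the number of states of $D$ that consist of one circle and have $s_A(D)-1+2j$ $B$-resolutions, and set $Q_D(x)=\sum_j m_jx^j$. The number $m_j$ counts the spanning quasi-trees of genus $j$ in the all-$A$ ribbon graph \cite{CKS}, and $\det L=|Q_D(-1)|$ \cite{DFKLS}.

\begin{theorem}\label{thm:sig}
Let $D$ be a diagram of a link $L$. The polynomial $Q_D$ has degree $g_T(D)$, and its roots are real and negative. Suppose that, counted with multiplicity, $\pi$ roots lie in $(-1,0)$ and $\nu$ roots equal $-1$. Then $L$ has nullity $\nu$, and
$$\sigma(L)=s_A(D)-c_+(D)-1+2\pi+\nu.$$
\end{theorem}

Here the nullity is the first Betti number of the double branched cover. Real-rootedness of such spanning tree polynomials is known \cite{Godsil}; the point of the theorem is the formula.

A non-alternating link is \emph{almost alternating} if it has a diagram that one crossing change makes alternating \cite{Adams}. Such a link has Turaev genus one. By \cite[Theorem 1.3]{DL18}, one of the two extreme coefficients of the Jones polynomial of a Turaev genus one link is $\pm1$. Lowrance and Spyropoulos \cite{LS} computed the next coefficient. Dasbach and Lowrance \cite{DL20} and Beldon, DeStefano, Lowrance, Milgrim, and Villase\~nor \cite{BDLMV} obtained versions in Khovanov homology.

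Let $J_n(L)$ be the colored Jones polynomial, normalized to be $1$ on the unknot and indexed so that $J_1(L)$ is the Jones polynomial. Dasbach and Lin \cite{DasLin} conjectured that its extreme coefficients stabilize for alternating knots. Armond \cite{Armond} proved this, at one end, for all $A$-adequate links, and Garoufalidis and L\^e \cite{GLe} independently treated alternating links. Lee \cite{Lee} found the degree, and proved that the first two and last two coefficients are stable, for near-alternating links, a special class of semi-adequate almost alternating links. Our main theorem covers all links of Turaev genus one.

\begin{theorem}\label{thm:main}
Let $L$ be almost alternating or of Turaev genus one. After replacing $L$ by its mirror image if necessary, there are a polynomial $d(n)$ of degree at most two and a series $F\in1+t\mathbb Z[[t]]$ such that, for every $n\geq1$,
$$\pm t^{-d(n)}J_n(L)\equiv F \mod t^{n+1}.$$
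In particular, the lowest coefficient of $J_n(L)$ is $\pm1$ for every $n$.
\end{theorem}

The last statement for $n=1$ is the theorem of \cite{DL18}. Theorem \ref{thm:AA} gives $d(n)$ explicitly. One cannot ask for stability at both ends, since this fails for the $(3,4)$ torus knot \cite{AD}. Nor can one allow Turaev genus two, since the Jones polynomial of $11n_{95}$ has extreme coefficients $2$ and $-2$ \cite{DL18}.

In \cite{DL20}, Dasbach and Lowrance asked whether some almost alternating link is neither $A$-adequate nor $B$-adequate, and whether some Turaev genus one link is not almost alternating. The second question also appears in \cite{DL18,BDLMV}. We answer both.

\begin{theorem}\label{thm:inadequate}
Infinitely many almost alternating knots are neither $A$-adequate nor $B$-adequate.
\end{theorem}

Thus Theorem \ref{thm:main} does not follow from Armond's theorem, even for knots.

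\begin{theorem}\label{thm:notAA}
Infinitely many links of Turaev genus one are not almost alternating.
\end{theorem}

Armond and Lowrance \cite{AL} proved that every Turaev genus one link is a mutant of an almost alternating link. Hence mutation of links does not preserve the property of being almost alternating. The links in Theorem \ref{thm:notAA} have many components, and we do not settle the corresponding question for knots.

Section \ref{sec:Turaev} fixes notation for Tait graphs and almost alternating diagrams. We prove Theorem \ref{thm:sig} in Section \ref{sec:sig} and Theorem \ref{thm:main} in Section \ref{sec:Jones}. Section \ref{sec:examples} contains the examples for Theorems \ref{thm:inadequate} and \ref{thm:notAA}.

\section{The Turaev surface}\label{sec:Turaev}

\subsection{States and Tait graphs}

The Turaev surface of a diagram $D$ with $c(D)$ crossings is obtained by capping off a cobordism from the all-$A$ state to the all-$B$ state with one saddle for each crossing. Its genus is $g_T(D)=\frac12(2+c(D)-s_A(D)-s_B(D))$, and the Turaev genus of a link is the least such genus. The diagram is \emph{$A$-adequate} if the two arcs of each resolved crossing lie on different circles of the all-$A$ state. A link is $A$-adequate if it has such a diagram. The definition of $B$-adequate is symmetric.

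Shade the faces of $D$ in checkerboard fashion. The \emph{Tait graph} $\Gamma$ has a vertex for each shaded face and an edge for each crossing. A crossing has \emph{type} $+$ if its $A$-resolution keeps the two shaded corners apart, and type $-$ otherwise. The diagram is alternating exactly when all crossings have the same type.

Let $V$ be the number of vertices of $\Gamma$. Let $\Gamma_\pm$ be the spanning subgraph formed by the edges of type $\pm$, and suppose it has $\ell_\pm$ edges and $\kappa_\pm$ components. The all-$A$ state bounds a planar neighborhood of $\Gamma_-$, and the all-$B$ state bounds one of $\Gamma_+$. Therefore
\begin{equation}\label{eq:genus}
s_A(D)=2\kappa_--V+\ell_-\qquad\text{and}\qquad g_T(D)=V+1-\kappa_+-\kappa_-.
\end{equation}

\subsection{Almost alternating diagrams}\label{sub:AA}

Suppose that $D$ is shaded so that exactly one crossing, the \emph{dealternator}, has type $-$. Let $u_1,u_2$ be the shaded faces at the dealternator, and let $v_1,v_2$ be the unshaded ones. The other crossings form an alternating tangle $R$. We draw $R$ in a disk with $u_1$ at the top, $u_2$ at the bottom, and $v_1,v_2$ at the left and right. Put $G=\Gamma_+$.

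We call $D$ \emph{$A$-almost alternating} if $G$ is connected and loopless and the distance from $u_1$ to $u_2$ in $G$ is at least three. Mirror images of such diagrams are \emph{$B$-almost alternating}.

\begin{theorem}[Kim \cite{Kim}; Dasbach, Lowrance {\cite[Theorem 3.4]{DL20}}]\label{thm:structure}
A link of Turaev genus one is $A$-adequate, $B$-adequate, or almost alternating. An almost alternating link has an $A$-almost alternating or a $B$-almost alternating diagram.
\end{theorem}

The definition in \cite{DL20} implies our conditions, except that it allows loops in $G$. A loop is a nugatory crossing, and untwisting it deletes the loop without otherwise changing the abstract graph $G$.

\section{Signature}\label{sec:sig}

Let $M_\pm$ be the Laplacian matrix of $\Gamma_\pm$ with the row and column of one fixed vertex deleted. Then $M_+-M_-$ is a Goeritz matrix, so its nullity is the nullity of $L$. The theorem of Gordon and Litherland \cite{GL} states that $\sigma(L)=\sig(M_+-M_-)-\mu$. Here $\mu$ is the number of positive crossings of type $+$ minus the number of negative crossings of type $-$, so $\mu=c_+(D)-\ell_-$.

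\begin{proof}[Proof of Theorem \ref{thm:sig}]
The matrix $M_\pm$ is positive semidefinite of nullity $\kappa_\pm-1$, and $M_++M_-$ is positive definite. Choose a real basis in which the form $M_++M_-$ is the identity and $M_-$ is diagonal. Then $\kappa_--1$ diagonal entries of $M_-$ equal $0$, and $\kappa_+-1$ equal $1$. By \eqref{eq:genus} there are $g=g_T(D)$ other entries $b_1,\dots,b_g$, and they lie in $(0,1)$.

A state has one circle exactly when the crossings at which it joins shaded faces form a spanning tree of $\Gamma$. If the tree has $i$ edges of type $-$, the state has $(V-1-i)+(\ell_--i)$ $B$-resolutions. By \eqref{eq:genus} it is counted by $m_j$ with $j=V-\kappa_--i$. The matrix-tree theorem gives
$$Q_D(x)=x^{V-\kappa_-}\det(M_++x^{-1}M_-)=C\prod_{i=1}^g\bigl((1-b_i)x+b_i\bigr)$$
for a constant $C>0$. The root $-b_i/(1-b_i)$ is greater than, equal to, or less than $-1$ according as the entry $1-2b_i$ of $M_+-M_-$ is positive, zero, or negative. Hence the nullity is $\nu$, and
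$$\sig(M_+-M_-)=\kappa_--\kappa_++\pi-(g-\pi-\nu)=2\kappa_--V-1+2\pi+\nu.$$
Subtracting $\mu$ and using \eqref{eq:genus} finishes the proof.
\end{proof}

\begin{example}
If $g_T(D)=1$, then $Q_D(x)=m_0+m_1x$. For any number of components we obtain
$$\sigma(L)=s_A(D)-c_+(D)+\sgn(m_1-m_0).$$
In particular, $\sigma(L)=s_A(D)-c_+(D)$ exactly when $\det L=0$.
\end{example}

\section{Colored Jones polynomial}\label{sec:Jones}

\subsection{Skein theory}

We use Kauffman bracket skein theory over $\mathbb Q(A)$, as in \cite[Chapters 13 and 14]{Lickorish}. The empty diagram has value $1$, and $t=A^{-4}$. The symbol $\deg$ means the top degree in $A$ of a rational function, and $f\equiv f'\bmod t^N$ means $\deg(f-f')\leq-4N$. Put
$$[n]=\frac{A^{2n}-A^{-2n}}{A^2-A^{-2}},\quad \Delta_n=(-1)^n[n+1],\quad (t)_n=\prod_{i=1}^n(1-t^i),\quad \qbin nk=\frac{(t)_n}{(t)_k(t)_{n-k}}.$$

The Jones--Wenzl projector $f_n$ absorbs smaller projectors and is killed by the Temperley--Lieb generators $e_i$. Closing its last strand gives $(\Delta_n/\Delta_{n-1})f_{n-1}$. Iterating Wenzl's recursion gives
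\begin{equation}\label{eq:clasp}
f_n=(f_{n-1}\otimes1)\Bigl(1+\sum_{j=1}^{n-1}\frac{[j]}{[n]}\,e_{n-1}e_{n-2}\cdots e_j\Bigr).
\end{equation}
Since $\deg([j]/[n])=-2(n-j)$, the projector is a combination of words in the $e_i$ in which a word of length $l$ has a coefficient of degree at most $-2l$.

Let $\langle D\rangle_n$ be the bracket of the $n$-cable of $D$ with $f_n$ on each component. Then
$$J_n(L)=\bigl((-1)^nA^{n^2+2n}\bigr)^{-w(D)}\langle D\rangle_n/\Delta_n,$$
and this lies in $\mathbb Z[t^{\pm1}]$ or $t^{1/2}\mathbb Z[t^{\pm1}]$. Let $d_L(n)$ be its lowest degree in $t$. It is standard (see \cite{KL}) that every diagram satisfies
\begin{equation}\label{eq:bound}
2d_L(n)\geq-c_-(D)n^2+(w(D)-s_A(D)+1)n,
\end{equation}
with equality when $D$ is $A$-adequate. The goal of this section is the following theorem.

\begin{theorem}\label{thm:AA}
If $D$ is an $A$-almost alternating diagram of $L$, then
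$$2d_L(n)=(1-c_-(D))n^2+(w(D)-s_A(D)+2)n.$$
With suitable signs, the polynomials $\widehat J_n=\pm t^{-d_L(n)}J_n(L)$ satisfy $\widehat J_0=1$ and $\widehat J_{n+1}\equiv\widehat J_n\bmod t^{n+1}$ for all $n\geq0$.
\end{theorem}

Consider a disk with a group of $n$ boundary points at each of the corners NW, NE, SW, SE. Number each group from $1$ to $n$, starting next to the left or right side of the disk. For $0\leq k\leq n$, define a crossingless diagram $E_k$ as follows. For $i\leq k$, \emph{vertical} arcs join the $i$-th points of NW and SW, and those of NE and SE. For $i>k$, arcs join the $i$-th points of NW and NE, and those of SW and SE.

Any other crossingless diagram without circles has an arc with both ends in one group, so it is killed by placing projectors on the four groups. With these projectors in place, an $n$-cabled crossing whose all-$A$ resolution is $E_0$ equals
\begin{equation}\label{eq:Yamada}
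\sum_{k=0}^nA^{n^2-2k^2}\qbin nk E_k.
\end{equation}
This formula is due to Yamada \cite{Yamada}; see also \cite{Hajij}.

For the rest of the section, $D$ is $A$-almost alternating, with $R$ and $G$ as in Subsection \ref{sub:AA}. The vertices of $G$ other than $u_1,u_2$ are called \emph{interior}. There are $p=s_A(D)-1$ of them.

\subsection{The dealternator}

In the $n$-cable of $D$, put projectors on the four edges at the dealternator and replace the cable of $R$ by $E_k$. Let $g_{n,k}$ be $A^{n^2}$ times the bracket of the result.

\begin{lemma}\label{lem:g}
For $0\leq k\leq n$,
$$\deg g_{n,k}\leq2k^2+4k\quad\text{and}\quad\deg(g_{n+1,k}-g_{n,k})\leq2k^2+4k-4(n+1-k).$$
\end{lemma}

\begin{proof}
Each of the two bundles of $k$ vertical arcs may be given a projector $f_k$. Fuse the two bundles into an edge of color $2j$, with coefficient $\Delta_{2j}/\theta(k,k,2j)$, where $\theta$ is the value of the theta graph. The two ends of the new edge become trivalent vertices with colors $(n,n,2j)$. The dealternator is a half twist at one of these vertices, and it contributes $(-1)^{n-j}A^{-n^2-2n+2j^2+2j}$. What remains is $\theta(n,n,2j)$, where
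$$\theta(n,n,2j)=(-1)^{n+j}\frac{[n+j+1]!\,[n-j]!\,[j]!^2}{[n]!^2\,[2j]!}.$$
Put $\Theta_{n,j}=(t)_{n+j+1}(t)_{n-j}/(t)_n^2$. We obtain
$$g_{n,k}=\sum_{j=0}^k(-1)^{j+k}A^{2j^2+2j-2k}\Delta_{2j}\frac{\Theta_{n,j}}{\Theta_{k,j}}.$$
The $j$-th term has degree $2j^2+6j-2k\leq2k^2+4k$. It depends on $n$ only through $\Theta_{n,j}$, and $\Theta_{n,j}\equiv1\bmod t^{n+1-j}$.
\end{proof}

\subsection{The alternating tangle}

As in Lee's work \cite{Lee}, we sort states of the tangle by their number of vertical arcs.

The all-$A$ resolution of the $n$-cable of $R$ has $n$ parallel curves $C(v,1),\dots,C(v,n)$ for each vertex $v$ of $G$, numbered toward the inside of the shaded face $v$. They are circles if $v$ is interior and arcs otherwise. The \emph{corridor} $(v,i)$ is the strip between $C(v,i)$ and $C(v,i+1)$. The \emph{channel} of an edge $vv'$ is the gap between $C(v,1)$ and $C(v',1)$ at the corresponding crossing. A \emph{chord} is an arc joining the two sides of a corridor or a channel.

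For a finite set $H$ of disjoint chords, let $S(H)$ be the result of surgery along them. Thus each chord is replaced by two parallel copies, its \emph{sides}. Let $o(H)$ be the number of circles of $S(H)$, and define
$$\cost(H)=|H|+np-o(H).$$
For $m\geq1$, we say that $H$ \emph{reaches depth $m$} if, for some vertex $v$, it has a chord in a channel at $v$ and a chord in each of the corridors $(v,1),\dots,(v,m-1)$. Every $H$ reaches depth $0$.

\begin{lemma}\label{lem:key}
If the arcs of $S(H)$ form $E_k$ and $H$ reaches depth $m$, then
$$\cost(H)\geq k^2+2k+2\max(k,m).$$
\end{lemma}

\begin{proof}
\emph{Step 1: passing to a minimal set.} Regard $H$ as the edge set of a graph whose vertices are the curves $C(v,i)$. Let $\rho(H)$ be the number of edges in a maximal forest of this graph.

Close each arc $C(u_j,i)$ into a circle outside the disk. Adding a chord changes the total number of circles by $\pm1$, and the change is $-1$ whenever $\rho$ increases. So if $H_0\subset H$ and the arcs of $S(H_0)$ also form $E_k$, then
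\begin{equation}\label{eq:mono}
\cost(H)\geq\cost(H_0)+2(\rho(H)-\rho(H_0)).
\end{equation}
If $k=0$, take $H_0=\emptyset$. Since $\rho(H)\geq m$, the lemma follows.

Now assume $k\geq1$, and choose $H_0$ minimal. The two sides of any chord of $H_0$ lie on two different arcs of $S(H_0)$. Otherwise deleting the chord would split off a circle or merge a circle into another component, and the arcs would still form $E_k$.

Hence the circles of $S(H_0)$ are exactly the circles $C(v,i)$ that meet no chord of $H_0$. Moreover, a circle $C(v,i)$ that does meet a chord is connected to one of the arcs $C(u_j,i')$ in the graph of $H_0$. So for interior $v$, the curves meeting chords are $C(v,1),\dots,C(v,n_v)$ for some $n_v\geq0$, and the corridors at $v$ contain at least $n_v-1$ chords. We also have
$$\cost(H_0)=|H_0|+\sum_{v\ \mathrm{interior}}n_v.$$

\emph{Step 2: counting.} For a point off $S(H_0)$, let $h$ be the number of vertical arcs of $S(H_0)$ that separate it from the left side of the disk. The function $h$ is constant on each unshaded face, away from the channels. It is $0$ on $v_1$ and $2k$ on $v_2$. Along a corridor or a channel, it changes by at most two for each chord passed.

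For $i<k$, the values of $h$ at the ends of the corridor $(u_j,i)$ are $i$ and $2k-i$. This corridor therefore has at least $k-i$ chords. Together these corridors have at least $k^2-k$ chords.

Let $V_r$ be the set of vertices at distance $r$ from $u_1$ in $G$. For $r=0,1,2$, the edges from $V_r$ to $V_{r+1}$ separate $u_1$ from $u_2$. By planar duality, a path from $v_1$ to $v_2$ runs through unshaded faces and channels of these edges, using each channel at most once. So each of these three disjoint sets of channels has at least $k$ chords. We have now counted $k^2+2k$ chords of $H_0$.

Let $r$ be $1$ or $2$, so that $V_r$ consists of interior vertices. Consecutive unshaded faces on the path just described are incident to a common vertex of $V_r$. After shortening the sequence of faces, we may assume that no vertex is used twice. From a face incident to $v$, one can reach the inside of $C(v,n)$ while avoiding chords and crossing each $C(v,i)$ once. This changes $h$ by at most $n_v$. So the values of $h$ on two faces incident to $v$ differ by at most $2n_v$, and hence
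$$\sum_{v\in V_r}n_v\geq k\qquad(r=1,2).$$
It follows that $\cost(H)\geq\cost(H_0)\geq k^2+4k$, which proves the lemma when $m\leq k$.

\emph{Step 3: the case $m>k$.} Let $v$ be a vertex at which $H$ reaches depth $m$. Suppose first that $v$ is interior. Then $\rho(H)-\rho(H_0)\geq m-n_v$. The chords in the corridors at $v$ were not counted in Step 2, and one of $V_1,V_2$ omits $v$. Therefore \eqref{eq:mono} gives
$$\cost(H)\geq(k^2+2k+n_v-1)+(n_v+k)+2(m-n_v)\geq k^2+2k+2m.$$

Suppose instead that $v$ is $u_1$ or $u_2$, and let $k\leq i<m$. No arc of $E_k$ separates the two ends of the corridor $(v,i)$. The corridor cannot contain exactly one chord of $H_0$, for then a path along it would cross two different arcs once each. If it contains none, it contributes $1$ to $\rho(H)-\rho(H_0)$. Otherwise it contains two chords not counted in Step 2. So \eqref{eq:mono} gives $\cost(H)\geq k^2+4k+2(m-k)$.
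\end{proof}

\subsection{Stability}

Let $Y$ be a skein element of the disk, and let $y_k$ be the coefficient of $E_k$ when $Y$ is written in the basis of crossingless diagrams without circles. Define
$$\Phi_n(Y)=(-A^2)^{-np}\sum_{k=0}^ny_k\,g_{n,k}.$$
Up to the factor $A^{n^2}(-A^2)^{-np}$, this is the bracket of $Y$ closed off with four projectors and the cabled dealternator.

Say that $Y$ is \emph{$m$-deep} if it is a combination, with coefficients of degree at most $0$, of elements $A^{-2|H|}S(H)$ in which $H$ reaches depth $m$. For such $Y$, Lemmas \ref{lem:key} and \ref{lem:g} give
\begin{equation}\label{eq:deep}
\deg y_k\leq2np-2k^2-4k-4\max(k,m),\qquad \deg\Phi_n(Y)\leq-4m.
\end{equation}

The following proof adapts Armond's method \cite{Armond} of removing one strand from each state circle. The estimate \eqref{eq:deep} takes the place of adequacy.

\begin{proof}[Proof of Theorem \ref{thm:AA}]
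Let $\alpha$ assign to each edge $e$ of $G$ an integer from $0$ to $n$. In the cable of $R$, put $f_n$ on every edge of the tangle and replace each crossing $e$ by $A^{-2\alpha(e)^2}E_{\alpha(e)}$. Call the result $X_n(\alpha)$. By \eqref{eq:Yamada},
\begin{equation}\label{eq:U}
\langle D\rangle_n=A^{(c(D)-2)n^2}(-A^2)^{np}\,U_n,\qquad U_n=\sum_\alpha\Phi_n(X_n(\alpha))\prod_e\qbin n{\alpha(e)}.
\end{equation}
Clearly $U_0=1$. Put $N=n+1$. We will show that $U_N\equiv U_n\bmod t^N$.

At a crossing, $E_k$ arises from $E_0$ by surgery along $k^2$ chords. There are $k$ in the channel, and $k-i$ in the $i$-th corridor on each side for $i<k$. Each letter $e_i$ in the expansion of a projector is a surgery along one chord in an $i$-th corridor. Thus $X_N(\alpha)$ is $(\max\alpha)$-deep.

By \eqref{eq:deep}, the terms of $U_N$ with $\max\alpha=N$ vanish modulo $t^N$. In the other terms we may replace $\qbin N{\alpha(e)}$ by $\qbin n{\alpha(e)}$, since these agree modulo $t^{N-\alpha(e)}$. It remains to show that
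\begin{equation}\label{eq:goal}
\Phi_N(X_N(\alpha))\equiv\Phi_n(X_n(\alpha))\mod t^N\qquad\text{when }\max\alpha\leq n.
\end{equation}

For each vertex $v$, list the projectors on the curves $C(v,\cdot)$ in the order in which the curves meet them. Replace them one at a time by $f_n\otimes1$, leaving the last one unchanged when $v$ is interior. At each step the next projector along the curves is still $f_N$. For the last step at $u_1$ or $u_2$, it is the projector supplied by $\Phi_N$.

To find the effect of one step, expand the current projector by \eqref{eq:clasp}, with the words $e_n\cdots e_j$ facing the next projector. Let $k$ be the value of $\alpha$ at the crossing between the two projectors, with $k=0$ if there is no crossing. If $j>k$, then strands $j$ and $j+1$ run directly into the next projector, and the term vanishes. If $j\leq k$, then the word has chords in corridors $j,\dots,n$, and the crossing has chords in the channel and in corridors $1,\dots,k-1$. Such a term is $N$-deep. So no step changes the value of $\Phi_N$ modulo $t^N$.

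Now each circle $C(v,N)$ passes through just one projector. Removing it gives a factor $\Delta_N/\Delta_n$, and
$$\frac{\Delta_N}{-A^2\Delta_n}=\frac{1-t^{N+1}}{1-t^N}\equiv1\mod t^N.$$
What is left is $X_n(\alpha)$ with an extra arc along the top and another along the bottom. In this element the coefficient of $E_N$ is zero, and for $k\leq n$ the coefficient of $E_k$ is its coefficient $y_k$ in $X_n(\alpha)$. Hence
$$\Phi_N(X_N(\alpha))\equiv(-A^2)^{-np}\sum_{k=0}^ny_k\,g_{N,k}\mod t^N.$$
By \eqref{eq:deep} and Lemma \ref{lem:g}, replacing $g_{N,k}$ by $g_{n,k}$ causes an error of degree at most $-4k-4(N-k)=-4N$. This proves \eqref{eq:goal}.

In particular, $U_n\equiv1\bmod t$ for all $n$. Since $\Delta_n=(-A^2)^n(1+t+\dots+t^n)$, equation \eqref{eq:U} shows that
$$J_n(L)=\pm A^{(2c_-(D)-2)n^2+2(s_A(D)-w(D)-2)n}\,\frac{U_n}{1+t+\dots+t^n}.$$
Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
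By Theorem \ref{thm:structure}, either $L$ or its mirror image has a diagram that is $A$-almost alternating or $A$-adequate. Theorem \ref{thm:AA} applies in the first case. In the second case, equality holds in \eqref{eq:bound}, the lowest coefficient of $J_1$ is $\pm1$ \cite{LT}, and Armond \cite[Theorem 2]{Armond} proved that the first $n+1$ coefficients of $J_n$ and $J_{n+1}$ agree up to an overall sign.
\end{proof}

Comparing the coefficients of $n^2$ in Theorem \ref{thm:AA} and in \eqref{eq:bound} gives a constraint on diagrams.

\begin{corollary}\label{cor:neg}
Let $D$ and $D'$ be diagrams of the same oriented link. If $D$ is $A$-almost alternating or $A$-adequate, then $c_-(D)\leq c_-(D')+1$.
\end{corollary}

\section{Examples}\label{sec:examples}

\subsection{Inadequate almost alternating knots}

Let $\Lambda_D(a,z)$ be the regular isotopy form of the Kauffman polynomial, with value $1$ on the unknot and a factor $a$ for a positive curl. Let $T$ denote the Tutte polynomial.

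\begin{theorem}[Thistlethwaite \cite{Thistlethwaite}]\label{thm:Th}
Let $D$ be a connected diagram with $c\geq1$ crossings, and write $\Lambda_D=\sum\lambda_{i,j}a^iz^j$. Then $\lambda_{i,j}=0$ for $i+j>c$, and
$$\phi_D(y):=\sum_i\lambda_{i,c-i}\,y^i=T(\Gamma/\Gamma_-;y,0)\,T(\Gamma_-;0,y).$$
This polynomial is nonzero if and only if $D$ is $A$-adequate.
\end{theorem}

The skein relation also shows that $\lambda_{i,j}=0$ unless $i+j\equiv c\bmod2$. At $y=-2$, the two factors of $\phi_D$ count proper $3$-colorings and nowhere-zero $\mathbb Z/3$-flows. The counts appear up to a positive constant and a sign given by the parity of the degree. So an $A$-adequate diagram satisfies
\begin{equation}\label{eq:sign}
(-1)^{\deg\phi_D}\phi_D(-2)\geq0.
\end{equation}

In this subsection put $z=x+x^{-1}$ and $y=a/x$, and measure rational functions of $a$ and $x$ by total degree. Write $T(G)=T(G;y,0)$, and let $G^\circ$ be $G$ with $u_1$ and $u_2$ identified.

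\begin{lemma}\label{lem:Kauffman}
Let $D$ be $A$-almost alternating, and suppose that a cut vertex of $G$ separates $u_1$ from $u_2$. Then $\Lambda_D=x^{c(D)-2}\psi(y)$ plus terms of lower degree, where $\psi=T(G^\circ)-T(G)/y$.
\end{lemma}

\begin{proof}
Consider the Kauffman skein algebra of $2$-tangles under vertical stacking, over $\mathbb Q(a,x)$. It is generated by the crossing $X$ of type $+$, which satisfies $(X-a)(X-x)(X-x^{-1})=0$. For a tangle $Y$, let $\Lambda_m(Y)$ be the Kauffman polynomial of the braid-like closure of $YX^m$. Thus $\Lambda_D=\Lambda_{-1}(R)$.

The element $P=(X-a)(X-x)X^{-1}$ satisfies $XP=x^{-1}P$, so every tangle acts on $P$ by a scalar. The closure of $YP$ has the value
$$\Psi(Y)=\Lambda_1(Y)-(a+x)\Lambda_0(Y)+ax\,\Lambda_{-1}(Y).$$
It follows that $\Psi(Y_1Y_2)\Psi(1)=\Psi(Y_1)\Psi(Y_2)$. We have $\Lambda_{\pm1}(1)=a^{\mp1}$ and $\Lambda_0(1)=(a+a^{-1})/z-1$, so $\Psi(1)$ has degree $3$.

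The cut vertex gives a factorization $R=Y_1Y_2$ into alternating tangles, with $c_1$ and $c_2$ crossings, say. The closures of $Y_iX^{-1}$ and $RX^{-1}$ are not $A$-adequate, since in each case the only edge of $\Gamma_-$ is a bridge of $\Gamma_-$. By Theorem \ref{thm:Th} and parity, $\Lambda_{-1}(Y_i)$ has degree at most $c_i-1$, and $\Lambda_D$ has degree at most $c_1+c_2-1=c(D)-2$. Define $\psi$ by writing the part of $\Lambda_D$ of this degree as $x^{c(D)-2}\psi(y)$.

Now $\Psi(Y_i)$ has degree at most $c_i+1$, so $\Psi(R)$ has degree at most $c_1+c_2-1$. Its part of degree $c_1+c_2+1$ therefore vanishes. By Theorem \ref{thm:Th} and deletion-contraction, this says that
$$\bigl(T(G)+T(G^\circ)\bigr)-(y+1)T(G^\circ)+y\psi=0.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inadequate}]
Let $W$ be the plane graph formed by two triangles $qbb'$ and $q'bb'$ on opposite sides of their common edge, with the edge $q'b$ doubled. Fix an even integer $r\geq4$. Form $G$ by stacking $r$ copies of $W$, identifying $q'$ in each copy with $q$ in the next. Let $u_1,u_2$ be the two ends of the chain. Give the edges of $G$ type $+$, and add an edge $u_1u_2$ of type $-$. This is the Tait graph of an $A$-almost alternating diagram $D$ of a link $K_r$.

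The graph $W$ has $13$ spanning trees, and it has $11$ after $q$ and $q'$ are identified. So $G$ has $13^r$ spanning trees and $G^\circ$ has $11r\cdot13^{r-1}$. Hence $\det K_r=13^{r-1}(11r-13)$. These numbers are odd and distinct, so the $K_r$ are distinct knots.

Neither $G$ nor $G^\circ$ has a loop or a bridge, so both closures of $R$ are reduced. Exactly $r$ unshaded faces of $R$ share a crossing with each of $v_1$ and $v_2$, namely the triangles $qbb'$. By \cite[Lemma 4.2]{DL18}, the highest coefficient of the Jones polynomial is $\pm(1-r)$. This coefficient is $\pm1$ for a $B$-adequate link \cite{LT}. So $K_r$ is not $B$-adequate. In particular it is not alternating, and hence it is almost alternating.

If a connected loopless graph has $V$ vertices and $\ell$ edges after parallel edges are merged, its polynomial $T$ begins $y^{V-1}+(\ell-V+1)y^{V-2}$. The graphs $G$ and $G^\circ$ have the same $\ell$, and they have $3r+1$ and $3r$ vertices. So the polynomial $\psi$ of Lemma \ref{lem:Kauffman} is monic of degree $3r-2$, which is even.

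Every proper $3$-coloring of $W$ gives $q$ and $q'$ the same color. Thus $G$ and $G^\circ$ both have $3\cdot2^r$ proper $3$-colorings. At $y=-2$ we get $T(G)=2^r$ and $T(G^\circ)=-2^r$, so $\psi(-2)=-2^{r-1}<0$.

Suppose that $K_r$ had an $A$-adequate diagram $D'$. Then $\Lambda_{D'}=a^j\Lambda_D$ for some integer $j$, and comparing leading terms gives $\phi_{D'}=y^j\psi$. This contradicts \eqref{eq:sign}.
\end{proof}

\subsection{Turaev genus one links that are not almost alternating}

Let $\mathcal B$ be the graph of the dodecahedron with one edge $ab$ deleted. Fix $m\geq5$, and take copies $\mathcal B_i$ of $\mathcal B$ for $i\in\mathbb Z/2m$. Join $b_i$ to $a_{i+1}$ by an edge for each $i$. The result is a cubic plane graph $\Omega$ of girth five.

We will use that $\Omega$ stays connected when a vertex and its three neighbors are deleted. In the dodecahedron, such a deletion leaves a disk made of six pentagons, whose graph stays connected when any edge is removed. It follows that the part of each $\mathcal B_i$ that survives a deletion in $\Omega$ is connected. Since $a$ and $b$ are at distance four in $\mathcal B$, the ring of copies is broken in only one place.

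Draw a disk for each vertex of $\Omega$, so that adjacent disks overlap in a lens and there are no other overlaps. Orient the boundaries counterclockwise. Shading the faces that lie in exactly one disk gives as Tait graph the graph $\Omega$ with every edge doubled. Assign type $(-1)^i$ to the crossings coming from $\mathcal B_i$ and from the edge $b_ia_{i+1}$. This defines a diagram $D_0$ of a link $L_m$, whose components we identify with the vertices of $\Omega$. Here $V=40m$ and $\kappa_+=\kappa_-=20m$, so $g_T(D_0)=1$ by \eqref{eq:genus}.

For a crossing $q$ of a planar link diagram and a component $K$, let $w_K(q)$ be the average of the winding numbers of $K$ about the four corners at $q$. Put $\ind(q)=\sum_Kw_K(q)$, which is an integer. Shade the faces of odd total winding number. The oriented resolution at $q$ joins the two corners of total winding number $\ind(q)$, and it is the $A$-resolution exactly when $q$ is positive. Therefore
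\begin{equation}\label{eq:type}
\type(q)=\sgn(q)\,(-1)^{\ind(q)}.
\end{equation}
Every crossing of $D_0$ has index $1$. So adjacent components in $\mathcal B_i$ have linking number $-(-1)^i$. All adjacent components of $\Omega$ are linked, and hence $L_m$ is non-split.

\begin{proof}[Proof of Theorem \ref{thm:notAA}]
We show that $L_m$ is neither alternating nor almost alternating. It then has Turaev genus one, and the links $L_m$ are distinguished by their numbers of components.

Suppose otherwise. Taking the mirror image only reverses all types in $D_0$, which does not affect the argument. By Theorem \ref{thm:structure}, we may therefore assume that $L_m$ has a diagram $D$ that is reduced alternating or $A$-almost alternating. All crossings of $D$ other than the dealternator have the same type $\varepsilon$. By Corollary \ref{cor:neg}, $c_-(D)\leq c_-(D_0)+1$.

\emph{Step 1: two undisturbed blocks.} In any diagram, two components have at least $\max(0,-2\lk)$ negative crossings with each other. Equality holds exactly when they cross $2|\lk|$ times. In $D_0$ equality holds for every pair, and there are no self-crossings. So in $D$ at most one pair of components crosses more than $2|\lk|$ times.

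Call a component \emph{bad} if it belongs to that pair or passes through the dealternator. There are at most four bad components. Since $2m\geq10$, there is an $i$ such that $\mathcal B_i\cup\mathcal B_{i+1}$ contains none. In $D$, a component in $\mathcal B_i\cup\mathcal B_{i+1}$ crosses each of its three neighbors twice, with sign equal to the linking number. Its only other crossings are self-crossings.

For any component $K$, let $Z_K$ be the union in $D$ of the components in $\mathcal B_i\cup\mathcal B_{i+1}$ other than $K$ and its neighbors. We claim that the winding number of $K$ has a constant value $o_K$ on $Z_K$. If $K$ is in $\mathcal B_i\cup\mathcal B_{i+1}$, then $Z_K$ lies in the union of all components other than $K$ and its neighbors, and this union is connected and disjoint from $K$. If not, then $Z_K$ omits at most one of $a_i$ and $b_{i+1}$, so it is itself connected and disjoint from $K$.

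\emph{Step 2: self-crossings in a pentagon.} Let $S=K_1\cup\dots\cup K_5$ be a $5$-cycle in $\mathcal B_i$ or $\mathcal B_{i+1}$, and let $D_S$ be the corresponding subdiagram of $D$. We claim that every self-crossing is nugatory in $D_S$.

Each $K_j$ has one neighbor $K$ outside $S$. Since $\Omega$ has girth five, $K$ crosses no other component of $S$. It cuts $K_j$ into two arcs. The winding number of $K$ is $o_K$ on one of these arcs and on the rest of $S$, and it is $o_K\pm1$ on the other arc $\beta_j$. So $\beta_j$ crosses no other part of $D_S$. The rest of $D_S$ is connected, so $\beta_j$ is the diagram of a connected summand of $K_j$. This summand is trivial, because $K_j$ is unknotted. Hence switching all crossings of all the arcs $\beta_j$ does not change the link $S$.

The sum of the winding numbers of the components outside $S$ has one parity on the arcs $\beta_j$ and the other parity on the rest of $D_S$. By \eqref{eq:type}, the switched diagram is alternating. The diagram $D_0$ restricts to a reduced alternating diagram of $S$ with ten crossings. By the theorem of Kauffman, Murasugi, and Thistlethwaite \cite[Chapter 5]{Lickorish}, every connected alternating diagram of $S$ has exactly ten crossings that are not nugatory. The ten crossings between different components account for all of them. This proves the claim.

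\emph{Step 3: parity.} Choose a crossing $q_j$ of $K_j$ with $K_{j+1}$, with indices modulo $5$. Then
$$w_{K_j}(q_{j-1})=w_{K_j}(q_j)\in\mathbb Z+\tfrac12.$$
Indeed, a self-crossing of $K_j$ lies on a circle that meets $D_S$ nowhere else. The other four components of $S$ lie on one side of this circle. Erasing the loop of $K_j$ on the opposite side changes the two values equally. Repeating this makes $K_j$ a simple closed curve, for which the equality is clear.

The other three points $q_l$ lie on $Z_{K_j}$. So for $K$ in $S$, the sum $\sum_lw_K(q_l)$ is $3o_K$ plus an odd integer. For $K$ outside $S$, all five points lie on $Z_K$, and the sum is $5o_K$. Multiplying \eqref{eq:type} over $q_1,\dots,q_5$ gives
$$\prod_{j=1}^5\lk(K_j,K_{j+1})=-\varepsilon\,(-1)^{\sum_Ko_K}.$$
The right side is the same for a pentagon in $\mathcal B_i$ and a pentagon in $\mathcal B_{i+1}$. The left side has opposite signs in the two cases. This is a contradiction.
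\end{proof}

\end{document}
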